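\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\KA}{\mathsf{KA}}
\newcommand{\KAT}{\mathsf{KAT}}
\newcommand{\KATT}{\mathsf{KAT}_T}
\newcommand{\KATF}{\mathsf{KAT}_F}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Sigmat}{\Sigma_\top}
\newcommand{\CF}{C_F}
\newcommand{\eqdef}{\triangleq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\plang}[1]{\llbracket #1\rrbracket}
\newcommand{\sat}[1]{\langle #1\rangle}

\title{A Short Completeness Proof\\ for Kleene Algebra with tests and top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
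\maketitle

\begin{abstract}
  We give a short proof of a theorem of Pous and Wagemaker: Kleene algebra with tests, extended with the axioms $x\leq\top$ and $x\leq x\top x$, is complete for binary relations when $\top$ denotes the full relation.

  The first axiom lets us move every occurrence of $\top$ out of the scope of the stars. What remains is a finite sum of products $f_0\top\cdots\top f_k$, and the second axiom identifies each such product with an intersection of $k+1$ regular languages. We need neither graph homomorphisms nor the automata and monoid constructions that were designed for the second axiom.

  We obtain the theorem in its original generality: with tests, over any complete axiomatisation of regular languages, and together with the characterisation by closed languages.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two regular expressions denote the same language exactly when they are equal in all algebras of binary relations. Conway~\cite{Con71} proposed several systems of axioms for these identities, whose completeness follows from the work of Krob, Kozen and Boffa~\cite{Kro91,Koz91,Bof95}. Kozen and Smith~\cite{KS96} carried the result over to \emph{Kleene algebra with tests} ($\KAT$), where words give way to guarded strings. If $[e]$ is the set of guarded strings of an expression $e$ and $\REL$ is the class of relational models, then
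\[
  \REL\models e=f \iff [e]=[f] \iff \KAT\vdash e=f
\]

A constant $\top$ for the full relation adds useful expressive power: Zhang, Azevedo de Amorim and Gaboardi~\cite{ZAG22} use it to encode incorrectness logic. They point out that the obvious axiom
\begin{equation}
  \label{ax:T}\tag{T} x\leq\top
\end{equation}
is incomplete for relations, since it does not entail the valid law
\begin{equation}
  \label{ax:F}\tag{F} x\leq x\top x
\end{equation}
Pous and Wagemaker~\cite{PW22,PW24} proved that nothing else is missing. Let $\KATF$ be $\KAT$ with these two axioms, and let $\CF$ close a language under the two associated rewriting rules. Their main theorem~\cite[Theorem~4.21]{PW24} reads
\[
  \REL\models e=f \iff \CF[e]=\CF[f] \iff \KATF\vdash e=f
\]
We give a new proof of this statement (Theorem~\ref{thm:main}), based on two observations.

The first is that $\top$ never needs to occur under a star, because~\eqref{ax:T} yields
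\[
  (x+y\top z)^* = x^*+x^*y\top zx^*
\]
Every expression is thus provably a finite sum of \emph{chains} $f_0\top f_1\top\cdots\top f_k$, where the $f_i$ do not contain $\top$ (Proposition~\ref{prop:chains}).

The second is that chains are intersections. Relations satisfy the familiar identity $x\top y=x\top\cap\top y$, and~\eqref{ax:F} supplies its deductive counterpart: from $g\leq x\top$ and $g\leq\top y$ we get
\[
  g \leq g\top g \leq x\top\top\top y \leq x\top y
\]
We may therefore trade a chain with $k\geq1$ for an expression describing the strings with a prefix in $f_0$, a factor in each of $f_1,\dots,f_{k-1}$, and a suffix in $f_k$ (Proposition~\ref{prop:key}). Such an expression exists because regular languages are closed under intersection. After this replacement, $\KAT$ does the rest.

Consider for instance the following law, the harder form of an exercise from~\cite{PW24}:
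\[
  b(aaa)^*b ~\leq~ b(aaa)^*b\,\top\, b(aa)^*b ~+~ b(aa)^*ab\,\top\, b(aaa)^*b
\]
Let $g_1$ describe the words with a prefix in $b(aaa)^*b$ and a suffix in $b(aa)^*b$, and define $g_2$ likewise from the second summand. By the previous computation, $g_1+g_2$ is provably below the right-hand side. A word $ba^nb$ of the left-hand side belongs to $g_1$ if $n$ is even and to $g_2$ if $n$ is odd, so that $b(aaa)^*b\leq g_1+g_2$ is a law of Kleene algebra.

\paragraph*{Differences with the original proof}
The completeness proof in~\cite{PW24} has three stages. Validity in $\REL$ is first characterised by graph homomorphisms. These are then related to rewriting, which shows that $\CF$ is the closure for~\eqref{ax:T} followed by the operation $L\mapsto\set{w\mid\exists n,~(w\top)^nw\in L}$. Finally both operations are implemented on expressions, and the implementations are justified from the axioms; for the second one, the authors develop monoid recognition for guarded string languages.

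Our completeness proof goes through none of these stages. In a chain, the number of copies $n$ is fixed and each copy is subject to its own separate condition, which is why an intersection suffices. Rewriting appears only afterwards, to recover the clause of the theorem that mentions $\CF$.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes the setting. We decompose expressions into chains in Section~\ref{sec:chains} and prove the theorem in Section~\ref{sec:rel}. The two classical facts about $\KAT$ that we use are proved in Appendix~\ref{app:kat}.

\section{Preliminaries}
\label{sec:prelim}

We adopt the setting of~\cite{PW24}. Let $\Sigma$ and $\At$ be finite sets of \emph{letters} $a,b,\dots$ and \emph{atoms} $\alpha,\beta,\dots$, and put $\Sigmat\eqdef\Sigma\uplus\set\top$ and $\Gamma\eqdef\Sigmat\uplus\At$. An \emph{expression} is a regular expression over $\Gamma$, built with $+,\cdot,{}^*,0,1$; it is \emph{top-free} if $\top$ does not occur in it. Its usual word language is $\plang e\subseteq\Gamma^*$. In equational reasoning, letters are variables while atoms and $\top$ are constants, and $e\leq f$ abbreviates $e+f=f$.

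Throughout, $\KA$ is an arbitrary set of equations and implications that holds in algebras of binary relations and that derives all identities between regular expressions (over any finite alphabet) with the same language. In particular, $\plang e\subseteq\plang f$ entails $\KA\vdash e\leq f$. No induction rule for star is assumed. The theory $\KAT$ adds to $\KA$ the equations
\begin{equation}
  \label{ax:A}\tag{A}
  \sum_{\alpha\in\At}\alpha=1 \qquad\qquad \alpha\beta=0\quad(\alpha\neq\beta)
\end{equation}
which entail $\alpha\alpha=\alpha$. Adding~\eqref{ax:T} gives $\KATT$; adding both~\eqref{ax:T} and~\eqref{ax:F} gives $\KATF$.

A \emph{relational model} consists of a set $X$, a function $p\colon X\to\At$, and a relation $\sigma(a)\subseteq X\times X$ for each $a\in\Sigma$. We extend $\sigma$ to a function $\hat\sigma$ on expressions by reading $+,\cdot,{}^*,0,1$ as union, composition, reflexive-transitive closure, the empty relation and the identity, and by setting
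\[
  \hat\sigma(\alpha)\eqdef\set{(i,i)\mid p(i)=\alpha}
  \qquad\qquad
  \hat\sigma(\top)\eqdef X\times X
\]
We write $\REL\models e=f$ if $\hat\sigma(e)=\hat\sigma(f)$ in every such model. The theory $\KATF$ is sound for $\REL$: axioms~\eqref{ax:A} and~\eqref{ax:T} are clear, and for~\eqref{ax:F}, a pair $(i,j)$ in a relation $R$ lies in $R\top R$ via the path $i,j,i,j$.

A \emph{guarded string} of length $n\geq0$ is a word $u=\alpha_0a_1\alpha_1\cdots a_n\alpha_n$ with $\alpha_i\in\At$ and $a_i\in\Sigmat$; we also regard it as an expression. The \emph{coalesced product} $v\diamond w$ is defined when $v$ ends with the atom that begins $w$; it is their concatenation with one copy of that atom removed. The words \emph{matching} $u$ are those of the form $\alpha_0^{m_0}a_1\alpha_1^{m_1}\cdots a_n\alpha_n^{m_n}$ with $m_i\geq0$, and $[e]$ is the set of guarded strings matched by some word of $\plang e$.

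A word $xy$ matches $u$ exactly when $u=v\diamond w$ for some $v$ matched by $x$ and some $w$ matched by $y$. Hence $[\cdot]$ is a homomorphism into the algebra of sets of guarded strings, whose sum is union, whose product is induced by $\diamond$ with unit $\At$, and whose star is iteration. It satisfies
\[
  [\alpha]=\set\alpha \qquad\qquad [a]=\set{\alpha a\beta\mid\alpha,\beta\in\At}\quad(a\in\Sigmat)
\]
Note that $[\cdot]$ treats $\top$ like any other letter. We have $[u]=\set u$ for each guarded string $u$, and $[U]$ is the set of all guarded strings, where
\[
  U\eqdef\Bigl(\sum_{a\in\Sigmat}a\Bigr)^*
\]

We rely on completeness of $\KAT$ and on closure under intersection. Both go back to Kozen and Smith~\cite{KS96}, and $\top$ plays no special role in either. With a single atom, that is, without tests, they amount to our assumption on $\KA$ and to the closure of regular languages under intersection.

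\begin{fact}
  \label{fact:kat}
  For all expressions $e,f$,
  \begin{enumerate}
  \item[(i)] if $[e]\subseteq[f]$ then $\KAT\vdash e\leq f$, and
  \item[(ii)] there is an expression $g$ such that $[g]=[e]\cap[f]$.
  \end{enumerate}
\end{fact}

\section{Sums of chains}
\label{sec:chains}

In this section we only use $\KA$ and axiom~\eqref{ax:T}.

\begin{defi}[Chain]
  A \emph{chain} is an expression $f_0\top f_1\top\cdots\top f_k$ where $k\geq0$ and $f_0,\dots,f_k$ are top-free.
\end{defi}

\begin{lem}
  \label{lem:star}
  For all expressions $x,y,z$, we have $\KATT\vdash(x+y\top z)^*=x^*+x^*y\top zx^*$.
\end{lem}
\begin{proof}
  The following is an instance of an identity of regular languages:
  \[
    \KA\vdash (x+y\top z)^* = x^*+x^*y\,\top(zx^*y\top)^*\,zx^*
  \]
  For every $e$ we have $\top\leq\top e^*$ in $\KA$ and $\top e^*\leq\top$ by~\eqref{ax:T}. The factor $\top(zx^*y\top)^*$ can thus be replaced by $\top$.
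\end{proof}

\begin{prop}
  \label{prop:chains}
  Every expression is equal in $\KATT$ to a finite sum of chains.
\end{prop}
\begin{proof}
  Call an expression \emph{flat} if it has this property. Top-free expressions are flat, and so is $\top=1\top1$. Sums of flat expressions are flat. So are products, by distributivity and because the product of two chains is a chain.

  It remains to show that the star of a sum of $m$ chains is flat, which we do by induction on $m$. If all these chains are top-free, then so is the star. Otherwise the sum can be written $x+y\top z$, where $x$ is a sum of $m-1$ chains and $y,z$ are chains. Then $x^*$ is flat by induction, hence so is $x^*+x^*y\top zx^*$, and Lemma~\ref{lem:star} applies.
\end{proof}

\section{Relational models}
\label{sec:rel}

\subsection{Guarded strings as models}
\label{ssec:models}

The only relational models we need are the usual ones on the positions of a string.

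\begin{defi}[Model of a guarded string]
  The \emph{model of} $u=\alpha_0a_1\alpha_1\cdots a_n\alpha_n$ is given by
  \[
    X\eqdef\set{0,\dots,n} \qquad p(i)\eqdef\alpha_i \qquad
    \sigma_u(a)\eqdef\set{(i-1,i)\mid a_i=a}\quad(a\in\Sigma)
  \]
  We say that $u$ \emph{satisfies} an expression $e$ if $(0,n)\in\hat\sigma_u(e)$, and we write $\sat e$ for the set of guarded strings satisfying $e$.
\end{defi}

By definition, $\sat{e+f}=\sat e\cup\sat f$, and $\REL\models e\leq f$ entails $\sat e\subseteq\sat f$. For $0\leq i\leq j\leq n$, let $u_{ij}$ be the guarded string $\alpha_ia_{i+1}\cdots a_j\alpha_j$.

\begin{lem}
  \label{lem:factors}
  For all guarded strings $u$ and expressions $e$, we have
  \[
    \set{(i,j)\mid i\leq j,~u_{ij}\in[e]}\subseteq\hat\sigma_u(e)
  \]
  with equality if $e$ is top-free. In particular $[e]\subseteq\sat e$, with equality if $e$ is top-free.
\end{lem}
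\begin{proof}
  The function $L\mapsto\set{(i,j)\mid i\leq j,~u_{ij}\in L}$ preserves arbitrary unions, the unit and the atoms. It preserves products, since the decompositions of $u_{ij}$ as a coalesced product are the $u_{im}\diamond u_{mj}$ with $i\leq m\leq j$. Hence it preserves stars. It sends $[a]$ to $\sigma_u(a)$ for $a\in\Sigma$, and $[\top]$ to a subset of the full relation. The statement follows by induction on $e$, the operations on relations being monotone.
\end{proof}

\begin{lem}
  \label{lem:chain}
  If $u$ satisfies a chain $f_0\top\cdots\top f_k$, then for each $0\leq m\leq k$ there is a decomposition $u=l_m\diamond v_m\diamond r_m$ with $v_m\in[f_m]$, where $l_0$ and $r_k$ have length zero.
\end{lem}
\begin{proof}
  Let $n$ be the length of $u$. By definition of composition, there are pairs $(i_m,j_m)\in\hat\sigma_u(f_m)$ with $i_0=0$ and $j_k=n$. As $f_m$ is top-free, Lemma~\ref{lem:factors} gives $i_m\leq j_m$ and $u_{i_mj_m}\in[f_m]$. Cut $u$ at positions $i_m$ and $j_m$.
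\end{proof}

\subsection{Completeness via intersections}
\label{ssec:compl}

We now use axiom~\eqref{ax:F} to find an expression which is provably below $f$ and whose language contains all the strings satisfying $f$.

\begin{prop}
  \label{prop:key}
  For every expression $f$, there is an expression $g$ such that
  \begin{enumerate}
  \item[(i)] $\sat f\subseteq[g]$, and
  \item[(ii)] $\KATF\vdash g\leq f$.
  \end{enumerate}
\end{prop}
\begin{proof}
  This property of $f$ is preserved by finite sums and, thanks to soundness, by provable equality. By Proposition~\ref{prop:chains}, we may thus assume that $f$ is a chain $f_0\top\cdots\top f_k$. If $k=0$ then $g\eqdef f$ works, by Lemma~\ref{lem:factors}. Otherwise, Fact~\ref{fact:kat}(ii) provides an expression $g$ with
  \[
    [g]=[f_0U]\cap[Uf_1U]\cap\dots\cap[Uf_{k-1}U]\cap[Uf_k]
  \]
  The first item holds by Lemma~\ref{lem:chain}. For the second one, we derive
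  \begin{align*}
    \KATF\vdash g
    &\leq g\,\top\,g\,\top\cdots\top\,g
      \tag{by~\eqref{ax:F}, $k$ times}\\
    &\leq (f_0U)\,\top\,(Uf_1U)\,\top\cdots\top\,(Uf_k)
      \tag{by Fact~\ref{fact:kat}(i), for each copy of $g$}\\
    &\leq f_0\top f_1\top\cdots\top f_k
      \tag{$U\top U\leq\top$, by~\eqref{ax:T}}
  \end{align*}
  and the last expression is $f$.
\end{proof}

\begin{thm}
  \label{thm:compl}
  For all expressions $e,f$, we have
  \[
    \REL\models e\leq f \iff \sat e\subseteq\sat f \iff \KATF\vdash e\leq f
  \]
\end{thm}
\begin{proof}
  Let $g$ be obtained from $f$ by Proposition~\ref{prop:key}. Then
  \begin{align*}
    &\REL\models e\leq f\\
    \Rightarrow~&\sat e\subseteq\sat f
      \tag{definition of $\sat\cdot$}\\
    \Rightarrow~&[e]\subseteq[g]
      \tag{Lemma~\ref{lem:factors} and Proposition~\ref{prop:key}(i)}\\
    \Rightarrow~&\KAT\vdash e\leq g
      \tag{Fact~\ref{fact:kat}(i)}\\
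    \Rightarrow~&\KATF\vdash e\leq f
      \tag{Proposition~\ref{prop:key}(ii)}
  \end{align*}
  and soundness leads back to the first line.
\end{proof}

\subsection{Closed languages}
\label{ssec:closed}

Completeness is now established. To get the statement of Pous and Wagemaker in full, we check that $\sat f$ is their closed language.

\begin{defi}[{Closure $\CF$~\cite{PW24}}]
  For guarded strings $u,v$, write $u\leftarrow v$ in the following two cases:
  \begin{itemize}
  \item ($T$-step) $u=l\diamond w\diamond r$ and $v=l\top r$, for guarded strings $l,w,r$;
  \item ($F$-step) $u=lwr$ and $v=lw\top wr$, for a guarded string $w$ and words $l,r$.
  \end{itemize}
  For a set $L$ of guarded strings, let $\CF(L)\eqdef\set{u\mid\exists v\in L,~u\leftarrow^*v}$.
\end{defi}

\begin{prop}
  \label{prop:closed}
  For all expressions $f$, we have $\CF[f]=\sat f$.
\end{prop}
\begin{proof}
  Suppose $u\leftarrow^*v\in[f]$. Each step is an application of~\eqref{ax:T} or~\eqref{ax:F} in a context, up to $\alpha\alpha=\alpha$, and $v\leq f$ is derivable by Fact~\ref{fact:kat}(i). Thus $\KATF\vdash u\leq f$, and $u\in[u]\subseteq\sat u\subseteq\sat f$ by Lemma~\ref{lem:factors} and soundness.

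  Conversely, suppose $u\in\sat f$. The function $L\mapsto\bigcup_{v\in L}\hat\sigma_u(v)$ preserves arbitrary unions. By~\eqref{ax:A}, it also preserves the unit and products, hence stars, and it sends $[c]$ to $\hat\sigma_u(c)$ for all $c\in\Gamma$. It therefore sends $[f]$ to $\hat\sigma_u(f)$, so that $u$ satisfies some $v\in[f]$. Write $v=v_0\top\cdots\top v_k$ with top-free guarded strings $v_m$. This is a chain with $[v_m]=\set{v_m}$, so Lemma~\ref{lem:chain} gives decompositions $u=l_m\diamond v_m\diamond r_m$ where $l_0$ and $r_k$ have length zero. With $k$ $F$-steps and $k$ $T$-steps, we get
  \[
    u ~\leftarrow^*~ (u\top)^ku
    ~=~ v_0\diamond(r_0\top l_1)\diamond v_1\diamond\dots\diamond(r_{k-1}\top l_k)\diamond v_k
    ~\leftarrow^*~ v
  \]
  whence $u\in\CF[f]$. (This rewriting sequence is the one from~\cite[Lemma~4.7]{PW24}.)
\end{proof}

\begin{thm}[Pous and Wagemaker]
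  \label{thm:main}
  For all expressions $e,f$, we have
  \[
    \REL\models e=f \iff \CF[e]=\CF[f] \iff \KATF\vdash e=f
  \]
\end{thm}
\begin{proof}
  Apply Theorem~\ref{thm:compl} to $e\leq f$ and to $f\leq e$, and use Proposition~\ref{prop:closed}.
\end{proof}

\section{Conclusion}
\label{sec:ccl}

We have derived relational completeness of $\KATF$ from completeness of $\KAT$ using one identity about star and closure under intersection. The construction in Proposition~\ref{prop:key} is effective, and $\KATF\vdash e\leq f$ holds exactly when $[e]\subseteq[g]$, so that decidability follows as well. The number of chains can blow up, however: for the \textsc{PSpace} bound, which is a separate result, we refer to~\cite[Section~4.4]{PW24}.

\paragraph*{Related work}
Pous and Wagemaker first proved the theorem without tests, using an automata construction~\cite{PW22}, and then with tests, using finite monoids~\cite{PW24}. Two of our ingredients are present in their work. The models of Section~\ref{ssec:models} serve to prove their graph characterisation~\cite[Appendix~A]{PW24}. The pattern of duplicating with~\eqref{ax:F} and then erasing with~\eqref{ax:T} underlies their factorisation of $\CF$. Their handcrafted solution to the exercise~\cite[Section~4.3.1]{PW24} also makes the case distinction on parity seen in our introduction. What we add is the passage to chains, after which this pattern applies to a whole intersection of languages at once.

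The two relational identities we started from are known. In particular, Lemma~\ref{lem:star} is a form of the rule for the reflexive-transitive closure of a relation extended by a rectangle, on which Berghammer and Fischer base their closure algorithms~\cite{BF12}.

Pous, Rot and Wagemaker~\cite[Section~7]{PRW24} prove completeness of $\KATF$ for another notion of closed language, through a general toolbox for Kleene algebra with hypotheses; the link with relations is not part of that proof. The recent framework of Mulder, Pous and Wagemaker~\cite{MPW26} quotes completeness from~\cite{PW22,PW24}. Zhang, Azevedo de Amorim and Gaboardi~\cite{ZAG24} show that~\eqref{ax:F} is unnecessary for inequations $e\top\leq f\top$ with $e,f$ top-free. This is visible in Proposition~\ref{prop:key}: for the chain $f\top1$ one can take $g=fU$, and~\eqref{ax:T} suffices.

\paragraph*{Future work}
It is asked in~\cite{PW24} whether hypotheses encoding incorrectness triples can be eliminated in $\KATF$. The right-hand sides of these hypotheses are chains with a single occurrence of $\top$; we do not know whether the present method extends to them.

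\begin{thebibliography}{MPW26}

\bibitem[BF12]{BF12}
R.~Berghammer and S.~Fischer.
Simple rectangle-based functional programs for computing reflexive-transitive closures.
In \emph{Proc.\ RAMiCS}, LNCS 7560, pages 114--129. Springer, 2012.

\bibitem[Bof95]{Bof95}
M.~Boffa.
Une condition impliquant toutes les identit\'es rationnelles.
\emph{RAIRO Informatique Th\'eorique et Applications}, 29(6):515--518, 1995.

\bibitem[Con71]{Con71}
J.~H. Conway.
\emph{Regular Algebra and Finite Machines}.
Chapman and Hall, 1971.

\bibitem[Koz91]{Koz91}
D.~Kozen.
A completeness theorem for Kleene algebras and the algebra of regular events.
In \emph{Proc.\ LICS}, pages 214--225. IEEE, 1991.

\bibitem[Kro91]{Kro91}
D.~Krob.
Complete systems of B-rational identities.
\emph{Theoretical Computer Science}, 89(2):207--343, 1991.

\bibitem[KS96]{KS96}
D.~Kozen and F.~Smith.
Kleene algebra with tests: Completeness and decidability.
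In \emph{Proc.\ CSL}, LNCS 1258, pages 244--259. Springer, 1996.

\bibitem[MPW26]{MPW26}
L.~Mulder, D.~Pous, and J.~Wagemaker.
Continuous algebras with hypotheses.
In \emph{Proc.\ CONCUR}, LIPIcs 391, article 28, 2026. arXiv:2605.18450.

\bibitem[PRW24]{PRW24}
D.~Pous, J.~Rot, and J.~Wagemaker.
On tools for completeness of Kleene algebra with hypotheses.
\emph{Logical Methods in Computer Science}, 20(2):8:1--8:55, 2024.

\bibitem[PW22]{PW22}
D.~Pous and J.~Wagemaker.
Completeness theorems for Kleene algebra with top.
In \emph{Proc.\ CONCUR}, LIPIcs 243, pages 26:1--26:18, 2022.

\bibitem[PW24]{PW24}
D.~Pous and J.~Wagemaker.
Completeness theorems for Kleene algebra with tests and top.
\emph{Logical Methods in Computer Science}, 20(3):27:1--27:27, 2024. arXiv:2304.07190.

\bibitem[ZAG22]{ZAG22}
C.~Zhang, A.~Azevedo de Amorim, and M.~Gaboardi.
On incorrectness logic and Kleene algebra with top and tests.
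\emph{Proc.\ ACM on Programming Languages}, 6(POPL), 2022. arXiv:2108.07707.

\bibitem[ZAG24]{ZAG24}
C.~Zhang, A.~Azevedo de Amorim, and M.~Gaboardi.
Domain reasoning in TopKAT.
In \emph{Proc.\ ICALP}, LIPIcs 297, article 157, 2024. arXiv:2404.18417.

\end{thebibliography}

\appendix
\section{Proof of Fact~\ref{fact:kat}}
\label{app:kat}

Completeness of $\KAT$ is taken as known in~\cite{PW24} too. Since Kozen and Smith work with one particular axiomatisation, we verify here that our assumption on $\KA$ is enough for both items.

\begin{proof}[Proof of (i)]
  Assume $[e]\subseteq[f]$, and take a non-deterministic automaton for $\plang f$ with $N\geq1$ states. By removing loops from accepting runs, we see that each guarded string in $[f]$ is matched by a word of $\plang f$ whose exponents are all at most $N$.

  Let $A\eqdef\sum_{\alpha\in\At}\alpha$. Obtain $e'$ from $A^Ne$ by replacing each $a\in\Sigmat$ with $aA^N$, and $f'$ from $A^*f$ by replacing each $a\in\Sigmat$ with $aA^*$. Let $z\eqdef\sum_{\alpha\neq\beta}\Gamma^*\alpha\beta\Gamma^*$, where $\Gamma$ stands for the sum of its elements. By~\eqref{ax:A}, $\KAT$ derives $e'=e$, $f'=f$ and $z=0$. It thus suffices to show $\plang{e'}\subseteq\plang{f'+z}$.

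  A word $w$ in $\plang{e'}\setminus\plang z$ has the form $\alpha_0^{N+m_0}a_1\cdots a_n\alpha_n^{N+m_n}$ with $\alpha_0^{m_0}a_1\cdots a_n\alpha_n^{m_n}\in\plang e$. The guarded string $\alpha_0a_1\cdots a_n\alpha_n$ is then in $[e]$, hence in $[f]$, so it is matched by a word of $\plang f$ with exponents at most $N$. We recover $w$ from that word by inserting atoms at the beginning and after each $a_i$. Hence $w\in\plang{f'}$.
\end{proof}

\begin{proof}[Proof of (ii)]
  In a non-deterministic automaton for $\plang e$ without $\epsilon$-transitions, replace the transition relation of each atom with its reflexive-transitive closure. The guarded strings accepted by the new automaton are those of $[e]$. As the guarded strings form a regular subset of $\Gamma^*$, so does $[e]$, and likewise $[f]$. Choose $g$ with $\plang g=[e]\cap[f]$. All words of $\plang g$ are guarded strings, and a guarded string matches only itself, so that $[g]=\plang g$.
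\end{proof}

\end{document}
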